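\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{ar}{Asymptotic Result}
\newenvironment{remark}{\par\smallskip\noindent$\triangleleft$ \textbf{Remark:}}{$\triangleright$\par\smallskip}

\title[The $\dbar$ method for discrete $\beta$-ensembles]{The $\dbar$ method for discrete $\beta$-ensembles with nonanalytic weights: Gaussian fluctuations and complete asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the global fluctuations of discrete $\beta$-ensembles, for every $\beta>0$, when the external field is smooth but not analytic and the equilibrium measure has one regular band in each interval of the state space. Saturated regions are allowed. Linear statistics are asymptotically Gaussian, and their cumulants have asymptotic expansions to all orders, as does the free energy when there is one band. As an application we prove, in this setting, Eynard's conjecture that for $\beta=2$ the expansions obey the Schwinger-Dyson equations of the continuous Hermitian matrix model. The method replaces the contour integrals used to analyze Nekrasov's equation by area integrals of $\dbar$ derivatives of nonanalytic extensions.
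\end{abstract}

\maketitle

\section{Introduction}

Let $\theta>0$, and let $I$ be a union of $K$ disjoint intervals $I_p=[a_p,b_p]$. Let $n$ be a large parameter such that $n(b_p-a_p)=\theta N_p+M_p$ for positive integers $N_p$ and $M_p$. A \emph{configuration} $\lambda$ is a tiling of each $I_p$ by $N_p$ intervals of length $\theta/n$ (\emph{particles}) and $M_p$ intervals of length $1/n$ (\emph{holes}). The centers of the particles in $I_p$ are thus the points
\[
a_p+\frac{\lambda_i+\theta(i-\frac12)}{n},\qquad 0\le\lambda_1\le\dots\le\lambda_{N_p}\le M_p,\quad\lambda_i\in\mathbb{Z}.
\]
We list all the centers as $x_1<\dots<x_N$. The \emph{discrete $\beta$-ensemble} of \cite{BGG}, with Dyson index $2\theta$, is the probability measure
\begin{equation}\label{eq:P}
\mathbb{P}_g(\lambda):=\frac1Z\prod_{i<j}Q\big(n(x_j-x_i)\big)\prod_{i}w(x_i),\qquad
Q(d):=\frac{\Gamma(d+1)\Gamma(d+\theta)}{\Gamma(d)\Gamma(d+1-\theta)}.
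\end{equation}
We consider varying weights of the form
\begin{equation}\label{eq:w}
w(x):=\frac{e^{-nV(x)+g(x)}}{\Gamma\big(n(x-a)+1-\frac\theta2\big)\,\Gamma\big(n(b-x)+1-\frac\theta2\big)},
\end{equation}
where $a=a_p$ and $b=b_p$ for $x$ in or near $I_p$. The real function $V$ is the \emph{external field}. The real function $g$, which may depend on $n$, accounts for corrections to $V$ of order $1/n$. The Gamma functions make the weight vanish one step beyond the walls $a$ and $b$; see subsection~\ref{sec:frozen} for other conventions.

The purpose of this paper is to describe the fluctuations of \eqref{eq:P} to every order in $1/n$ without assuming that $V$ is analytic.

\subsection{Linear statistics and the free energy}

\subsubsection{Connection with tilings and partitions}
For $\theta=1$ we have $Q(d)=d^2$, and \eqref{eq:P} is a discrete orthogonal polynomial ensemble. Such ensembles describe sections of random domino and lozenge tilings \cite{BKMM}. For general $\theta$ they are the measures on partitions associated with Jack polynomials \cite{BGG}. In these applications the fluctuations of the height function are measured by the \emph{linear statistics}
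\begin{equation}\label{eq:Y}
Y(f):=\sum_{i}f(x_i)-\frac n\theta\int f(x)\rho(x)\,dx,
\end{equation}
where $\rho$ is the equilibrium density of subsection~\ref{sec:eq}.

\subsubsection{Asymptotic behavior as $n\to\infty$}
Three statements are expected when $\rho$ is regular.

\begin{ar}\label{ar:clt}
The variable $Y(f)$ is asymptotically Gaussian, with a variance that depends on $V$ only through the endpoints of the bands of $\rho$.
\end{ar}

\begin{ar}\label{ar:exp}
The cumulants of $Y(f)$ and the free energy $\log Z$ have asymptotic expansions to all orders in $1/n$.
\end{ar}

\begin{ar}\label{ar:sd}
For $\theta=1$ these expansions are governed by the Schwinger-Dyson equations of the continuous Hermitian matrix model.
\end{ar}

For continuous log-gases with analytic fields, Asymptotic Result~\ref{ar:clt} is due to Johansson \cite{Joh}. Asymptotic Result~\ref{ar:exp} was proved in \cite{APS,EM} for $\theta=1$, and by Borot and Guionnet \cite{BG1,BG2} for all $\theta$. Analyticity was removed from the central limit theorem in \cite{BLS,LLW}. Those arguments rest on infinitesimal changes of variables, which a lattice does not admit.

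In the discrete setting, Borodin, Gorin, and Guionnet \cite{BGG} proved Asymptotic Result~\ref{ar:clt} for all $\theta$, with analytic weights and analytic test functions. Their tool, Nekrasov's equation \cite{Nek}, asserts that a certain expectation is holomorphic, and it is exploited by contour integration. In \cite[Remark 1.4]{BGG} they state, without proof, their belief that sufficient smoothness can replace analyticity. Analytic weights are again assumed in the work of Guionnet and Huang \cite{GH} on rigidity, and in the recent monograph of Borot, Gorin, and Guionnet \cite{BoGG}. That monograph is the closest work to ours. It allows several groups of particles and fluctuating numbers $N_p$, expands the cumulants, and obtains the first several terms of $\log Z$. For $\theta=1$ there are also Riemann-Hilbert asymptotics for analytic weights \cite{BKMM}, and the central limit theorem of Breuer and Duits \cite{BD}, which admits $C^1$ test functions once the recurrence coefficients are known to converge.

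Asymptotic Result~\ref{ar:sd} was conjectured by Eynard \cite{Ey2,Ey3}, who treated the sums over configurations as oscillatory integrals. We follow the description of the conjecture in \cite[Section 1.2]{BGG}, where it is confirmed at the level of the limiting covariance. For a comparison of the discrete and continuous models with Gaussian weight, see \cite{Lie}.

We prove all three statements for smooth $V$ and fixed $N_p$, the one about $\log Z$ for $K=1$. To our knowledge, the complete expansion of $\log Z$ and Asymptotic Result~\ref{ar:sd} are new in this generality even for analytic $V$.

\subsection{Essence of the $\dbar$ method}
In their study of orthogonal polynomials with nonanalytic varying weights, McLaughlin and Miller \cite{MM} gave up contour deformation. They extended the data into the plane so that its $\dbar$ derivative is small near the real axis, and estimated the resulting area integrals. At the endpoints of the equilibrium measure they kept the square root exact and extended only the smooth factor multiplying it. We apply these two ideas to Nekrasov's equation. Extensions of this kind go back to Dyn'kin \cite{Dyn}, and they were used with continuous loop equations in \cite{BEY}.

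Here is the simplest example. Write $z=x+iy$ and $\dbar=\frac12(\partial_x+i\partial_y)$. Let $f\in C_c^{k+1}(\R)$ with $k\ge1$, and let $\tilde f$ be a compactly supported extension with $|\dbar\tilde f|\le C|y|^k$. With $F(z):=\pi\cot(\pi nz)+i\pi\operatorname{sgn}(y)$, Stokes' theorem gives
\[
\frac1n\sum_{j\in\mathbb{Z}}f\Big(\frac jn\Big)-\int f(x)\,dx=-\frac1\pi\iint F\,\dbar\tilde f\,dx\,dy .
\]
Since $|F|\le 2\pi/(e^{2\pi n|y|}-1)$, the right-hand side is $\mathcal{O}(n^{-k-1})$. No contour has been moved, and the poles of $F$ are harmless because $\dbar\tilde f$ vanishes on the axis.

In our problem $F$ is a random rational function whose poles lie at the particles. It cannot be approximated uniformly near the axis, but it never exceeds $C/|y|$. We expand it about its equilibrium value, with a remainder that loses only powers of $|y|$, and the flatness of $\dbar\tilde f$ absorbs the loss. We also gain the freedom to use compactly supported test functions and deformations of $V$, which is useful even when $V$ is analytic.

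\subsection{The equilibrium measure and associated quantities}\label{sec:eq}
Set
\[
P(x):=(x-a)(b-x),\qquad U(x):=V(x)+(x-a)\log(x-a)+(b-x)\log(b-x).
\]
The \emph{equilibrium density} $\rho$ minimizes
\[
\mathcal{E}_V[\nu]:=D(\nu)+\int U\nu\,dx,\qquad D(\nu):=\iint\log\frac1{|s-t|}\,\nu(s)\nu(t)\,ds\,dt,
\]
among functions $0\le\nu\le1$ on $I$ with prescribed mass in each $I_p$. Intervals on which $\rho=0$, $\rho=1$, and $0<\rho<1$ are called \emph{voids}, \emph{saturated regions}, and \emph{bands}. We will use
\[
m(z):=\int\frac{\rho(s)\,ds}{z-s},\qquad \Phi(x):=U(x)-2\int\log|x-s|\,\rho(s)\,ds,
\]
and the functions
\[
\phi^+(x):=(b-x)e^{-V'(x)/2},\qquad\phi^-(x):=(x-a)e^{V'(x)/2}.
\]

\subsection{Assumptions on the external field}
Fix bounded open intervals $J_p\supset I_p$ with disjoint closures, and let $J$ be their union.

\setcounter{condition}{-1}
\begin{condition}[Smoothness]
The field $V$ is of class $C^\infty(\overline J)$.
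\end{condition}

\begin{condition}[One regular band in each interval]\label{cond:reg}
There are points $a_p\le\alpha_p<\beta_p\le b_p$ and real functions $S,H\in C^\infty(\overline J)$, with $H>0$, such that almost everywhere on $J$
\begin{equation}\label{eq:reg}
\phi^\pm e^{\pm m_+}=S\mp H\sigma_+ .
\end{equation}
Here, near $J_p$, $\sigma(z):=\sqrt{(z-\alpha_p)(z-\beta_p)}$ is the branch that is analytic off $[\alpha_p,\beta_p]$ and positive for $z>\beta_p$.
\end{condition}

\begin{condition}[Normalization]\label{cond:mass}
For each $p$ we have $\theta N_p=n\int_{I_p}\rho\,dx$.
\end{condition}

Condition~\ref{cond:reg} is the smooth form of the noncriticality assumption of \cite{BGG,GH}. The Appendix derives it from the usual strict inequalities and square-root behavior at the endpoints. Lemma~\ref{lem:path} shows that for $K=1$ the function $S$ may be prescribed almost arbitrarily, so nonanalytic examples abound.

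Let $\mathcal{B}:=\bigcup_p(\alpha_p,\beta_p)$. It follows from \eqref{eq:reg} that $S^2-H^2\sigma^2=P$, and that
\begin{equation}\label{eq:rho}
S=\sqrt P\cos(\pi\rho),\qquad H|\sigma|=\sqrt P\sin(\pi\rho)\qquad\text{on }\mathcal{B}.
\end{equation}
On the rest of $I$ we have $\rho=0$ where $S>0$, and $\rho=1$ where $S<0$. Moreover
\[
\Phi'=U'-2\re m_+=\log\left|\frac{S+H\sigma_+}{S-H\sigma_+}\right|
\]
vanishes on $\mathcal{B}$ and has the sign of $S\sigma$ elsewhere in $I$. Hence $\int\Phi\,(\nu-\rho)\,dx\ge0$ for every competitor $\nu$, and
\begin{equation}\label{eq:gap}
\mathcal{E}_V[\nu]-\mathcal{E}_V[\rho]=\int\Phi\,(\nu-\rho)\,dx+D(\nu-\rho)\ge D(\nu-\rho).
\end{equation}
For $\eta$ of total mass zero, $D(\eta)=\int_0^\infty|\hat\eta(\xi)|^2\,d\xi/\xi$. So any density $0\le\rho\le1$ on $I$ that satisfies \eqref{eq:reg} is the minimizer.

We call $(a_p,b_p,\alpha_p,\beta_p,V,S,H)$ the \emph{data}. The data may depend on $n$, provided they stay in a compact set on which the Conditions hold. All estimates are uniform on such sets. Note that data which are allowed for one value of $n$ are allowed for all its integer multiples. The coefficients in the expansions below are therefore unique.

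\subsection{Statement of results}
Define an operator on functions on $J$ by
\begin{equation}\label{eq:Xi}
\Xi u(s):=u(s)\re\sigma_+(s)+\frac1\pi\pv\!\int_{\mathcal{B}}\frac{u(x)|\sigma(x)|}{s-x}\,dx .
\end{equation}
By Lemma~\ref{lem:inv} there is a unique $u=\Xi^{-1}f$ for which $\Xi u-f$ is constant on each $J_p$. Set
\begin{equation}\label{eq:mc}
\fm(f):=\frac{1-\theta}{2\pi\theta}\int_{\mathcal{B}}\Big(\frac uH\Big)'H|\sigma|\,dx,\qquad
\fc(f,g):=\frac1{2\pi\theta}\int_{\mathcal{B}}g'u\,|\sigma|\,dx .
\end{equation}
If $K=1$ and $f_j$ are the Chebyshev coefficients of $f$ on the band, then $\fc(f,f)=\frac1{4\theta}\sum_j jf_j^2$. In each of the following theorems Conditions 0--2 are assumed, and $A>0$ is arbitrary.

\begin{theorem}\label{thm:clt}
There is an absolute constant $k$ such that, for real $f$ and $g$ with $\|f\|_k,\|g\|_k\le A$,
\[
\log\E_g\,e^{Y(f)}=\fm(f)+\fc(f,g)+\tfrac12\fc(f,f)+\mathcal{O}(n^{-1}).
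\]
In particular, Asymptotic Result~\ref{ar:clt} holds.
\end{theorem}

\begin{theorem}\label{thm:exp}
For all $l\ge1$ and $q\ge0$ there is a $k$ such that, if $\|f_r\|_k\le A$ and $\|g\|_k\le A$, the joint cumulants under $\mathbb{P}_g$ satisfy
\[
\operatorname{Cum}_g\big(Y(f_1),\dots,Y(f_l)\big)=\sum_{j=\max(l-2,0)}^{q}n^{-j}\,W_{l,j}(f_1,\dots,f_l;g)+\mathcal{O}(n^{-q-1}).
\]
The coefficients $W_{l,j}$ are determined by the data. They are multilinear in the $f_r$, polynomial in $g$, and bounded on bounded subsets of $C^k$.
\end{theorem}

When $K=1$ we may rescale so that $I=[0,1]$ and $n=\theta N+M$. Let $Z_V$ be the partition function with $g=0$. Let $Z_0$ and $\rho_0$ be the partition function and equilibrium density for $V=0$, with the same $N$ and $M$. The number $Z_0$ is an explicit product of Gamma functions (see the end of Section~\ref{sec:Z}).

\begin{theorem}\label{thm:Z}
Let $K=1$ and $I=[0,1]$. There are coefficients $F_j$, determined by the data, such that for every $q$
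\[
\log\frac{Z_V}{Z_0}=\sum_{j=0}^{q}n^{2-j}F_j+\mathcal{O}(n^{1-q}).
\]
The first two are $F_0=\theta^{-1}\big(\mathcal{E}_0[\rho_0]-\mathcal{E}_V[\rho]\big)$ and $F_1=(1-\theta^{-1})\big(\mathcal{H}[\rho]-\mathcal{H}[\rho_0]\big)$, where
\[
\mathcal{H}[\rho]:=\int_0^1\int_0^{\rho(x)}\log\big(\sqrt{P(x)}\,\sin(\pi r)\big)\,dr\,dx .
\]
\end{theorem}

Now let $\theta=1$. For $\chi$ smooth and supported in the interior of $I$, put
\[
\mathcal{L}(\chi):=\sum_{i,j}\frac{\chi(x_i)-\chi(x_j)}{x_i-x_j}+\sum_i\chi(x_i)\frac{w'(x_i)}{w(x_i)},
\]
where the diagonal terms are $\chi'(x_i)$. If the $x_i$ ranged over a continuum, integration by parts would show that the left-hand side of \eqref{eq:SD} below is zero. Those identities are the Schwinger-Dyson equations.

\begin{theorem}\label{thm:SD}
Let $\theta=1$, let $g$ and $f_1,\dots,f_l$ be bounded in $C^\infty$, and let $\Psi:=Y(f_1)\cdots Y(f_l)$ with $l\ge0$.
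\begin{itemize}
\item[1.] If $\rho<1$ on the support of $\chi$, then for every $q$
\begin{equation}\label{eq:SD}
\E_g\Big[\Psi\,\mathcal{L}(\chi)+\sum_i\chi(x_i)\frac{\partial\Psi}{\partial x_i}\Big]=\mathcal{O}(n^{-q}).
\end{equation}
\item[2.] If $\rho>0$ on the support of $\chi$, the same holds for the ensemble of holes, with the dual weight \eqref{eq:dual}.
\item[3.] If no band touches a wall, these equations determine all the coefficients $W_{l,j}$.
\end{itemize}
Thus Asymptotic Result~\ref{ar:sd} holds.
\end{theorem}

An estimate of given order uses only finitely many derivatives of $V$, $S$, and $H$, and we have not tried to minimize their number. We do not treat fluctuating $N_p$, or the free energy for $K>1$.

\subsection{Notation}
A subscript $+$ denotes a boundary value from the upper half-plane. Test functions are defined on $\R$, and $\|f\|_k$ is the largest of the sup norms of $f,f',\dots,f^{(k)}$. A function on $\overline J$ is made into a test function by multiplying it by a fixed $\chi_0\in C_c^\infty(J)$ that equals $1$ near $I$. We drop the subscript $p$ when working near a single interval.

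\section{Nekrasov's Equation and the Equilibrium Measure}

\subsection{The exact equation}
Let $\rho_\lambda$ be the indicator function of the union of the particles, and let $m_\lambda(z):=\int\rho_\lambda(s)(z-s)^{-1}ds$. With $x_i^\pm:=x_i\pm\theta/(2n)$,
\begin{equation}\label{eq:pf}
e^{\pm m_\lambda(z)}=\prod_j\frac{z-x_j^\mp}{z-x_j^\pm}=1\pm\frac1n\sum_i\frac{c_i^\pm}{z-x_i^\pm},\qquad
c_i^\pm:=\theta\prod_{j\ne i}\Big(1\pm\frac{\theta}{n(x_i-x_j)}\Big).
\end{equation}
Let $\kappa:=(\theta-1)/2$, and define $v_n$ by
\[
2v_n(x):=(nV-g)\big(x+\tfrac1{2n}\big)-(nV-g)\big(x-\tfrac1{2n}\big).
\]
For $h$ with compact support in $J$, set
\[
h^+(x):=(b-x)\,(he^{-v_n})\big(x-\tfrac\kappa n\big),\qquad
h^-(x):=(x-a)\,(he^{v_n})\big(x+\tfrac\kappa n\big).
\]
The next lemma is the cancellation of residues behind \cite[Theorem 1.1]{BGG}, stated so that analyticity plays no role.

\begin{lemma}\label{lem:nek}
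We have $\E_g\sum_ic_i^+h^+(x_i^+)=\E_g\sum_ic_i^-h^-(x_i^-)$.
\end{lemma}

\begin{proof}
Suppose that particle $i$ of $\lambda$ has a hole on its right, and let $\lambda'$ be obtained by exchanging the two. Put $\xi:=x_i+1/(2n)$. Since
\[
\frac{Q(d+1)}{Q(d)}=\frac{(d+1)(d+\theta)}{d(d+1-\theta)},
\]
the move multiplies the interaction in \eqref{eq:P} by $c_i^+(\lambda)/c_i^-(\lambda')$. By \eqref{eq:w}, it multiplies the weight by $e^{-2v_n(\xi)}\big(b-x_i^+(\lambda)\big)/\big(x_i^-(\lambda')-a\big)$. Also $\xi=x_i^+(\lambda)-\kappa/n=x_i^-(\lambda')+\kappa/n$. So the term $(\lambda,i)$ on the left equals the term $(\lambda',i)$ on the right. The unmatched terms vanish: $c_i^\pm=0$ if the move is blocked by a particle, and $h^\pm(x_i^\pm)=0$ if it is blocked by a wall.
\end{proof}

\subsection{Use of the equilibrium measure}
Define
\[
X(f):=n\int f\,(\rho_\lambda-\rho)\,dx,\qquad\Delta(z):=n\big(m_\lambda(z)-m(z)\big)=X\Big(\frac1{z-\cdot}\Big).
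\]
By Condition~\ref{cond:mass}, $X$ annihilates functions that are constant on each $I_p$. If $\bar f(s)$ denotes the mean of $f$ over $[s-\theta/(2n),s+\theta/(2n)]$, then
\begin{equation}\label{eq:XY}
X(f)=\theta\,Y(\bar f)+n\int(\bar f-f)\rho\,dx,\qquad\bar f\sim f+\frac{\theta^2}{24n^2}f''+\cdots .
\end{equation}
In particular $|X(f)-\theta Y(f)|\le C\|f\|_2/n$. We begin with a crude bound, obtained by the standard energy argument (compare \cite{BGG}).

\begin{lemma}\label{lem:apriori}
If $\|g\|_0\le A$, then with probability at least $1-e^{-n}$ we have $|X(f)|\le C\|f\|_1\sqrt{n\log n}$ for all $f$.
\end{lemma}

\begin{proof}
By Stirling's formula, $\log Q(d)=2\theta\log d+\mathcal{O}(1/d)$ for $d\ge\theta$. Likewise $\log w(x_i)=-nU(x_i)+\mathcal{O}(\log n)$, up to a constant depending on $p$ and $n$. Averaging over the particles changes $\log|x_j-x_i|$ by $\mathcal{O}(1/|j-i|)$ and $nU(x_i)$ by $\mathcal{O}(\log n)$. Therefore
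\[
\mathbb{P}_g(\lambda)=C_n\exp\Big(-\frac{n^2}\theta\,\mathcal{E}_V[\rho_\lambda]+\mathcal{O}(n\log n)\Big),
\]
with $C_n$ independent of $\lambda$.

To bound $C_n$, define $\gamma_i\in I_p$ by $n\int_a^{\gamma_i}\rho=\theta(i-\frac12)$. Because $0\le\rho\le1$, the numbers $n(\gamma_i-a)-\theta(i-\frac12)$ are nondecreasing and lie in $[0,M_p]$. Their integer parts define a configuration $\lambda^0$. The function $\eta:=\rho_{\lambda^0}-\rho$ is bounded, and its primitive is $\mathcal{O}(1/n)$. The Cauchy-Schwarz inequality in the Fourier variable gives $D(\eta)=\mathcal{O}(1/n)$. Since $\Phi'\in L^1$, also $\int\Phi\eta=\mathcal{O}(1/n)$. From $\mathbb{P}_g(\lambda^0)\le1$ and \eqref{eq:gap} we conclude that
\[
\mathbb{P}_g(\lambda)\le\exp\Big(-\frac{n^2}\theta D(\rho_\lambda-\rho)+Cn\log n\Big).
\]
There are at most $e^{Cn}$ configurations, so $D(\rho_\lambda-\rho)\le C'n^{-1}\log n$ with the stated probability. Finally, Plancherel's theorem applied to $\chi_0f$ gives $|X(f)|\le Cn\|f\|_1D(\rho_\lambda-\rho)^{1/2}$.
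\end{proof}

\section{Extensions of Test Functions}

\subsection{The extension and its properties}
Let $B$ be a smooth function that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$, and let $0<\delta\le1$. For $f\in C_c^{k+1}(\R)$ define
\[
\tilde f(z):=B\Big(\frac y\delta\Big)\sum_{j=0}^kf^{(j)}(x)\frac{(iy)^j}{j!}.
\]

\begin{lemma}[Extension of $f$]\label{lem:ext}
The function $\tilde f$ has the following properties.

\noindent\textbf{Property 1: Support.} It equals $f$ on $\R$ and is supported in $\operatorname{supp}(f)\times[-\delta,\delta]$.

\noindent\textbf{Property 2: Flatness.} It satisfies $|\dbar\tilde f|\le C\|f\|_{k+1}|y|^k$.

\noindent\textbf{Property 3: Boundary values.} If $F$ is analytic off $\R$ near the support of $\tilde f$, and $|F|\le C|y|^{-k}$ there, then
\begin{equation}\label{eq:pair}
\langle f,F\rangle:=-\frac1\pi\iint F\,\dbar\tilde f\,dx\,dy=\lim_{y\downarrow0}\frac1{2\pi i}\int f(x)\big[F(x-iy)-F(x+iy)\big]\,dx .
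\end{equation}
\end{lemma}

\begin{proof}
Property 1 is clear. Under $\dbar$ the sum telescopes to $f^{(k+1)}(x)(iy)^k/(2\,k!)$, which gives Property 2. Property 3 follows from Stokes' theorem; it is the formula for distributional boundary values in the proof of \cite[Theorem 3.1.11]{Hor}.
\end{proof}

Thus $\langle f,F\rangle$ does not depend on $k$ or $\delta$, and for every $k$ and $f$ supported in $J$,
\begin{equation}\label{eq:pairbd}
|\langle f,F\rangle|\le C\|f\|_{k+1}\iint_{J\times[-\delta,\delta]}|y|^k|F|\,dx\,dy .
\end{equation}
Since $\langle f,(z-s)^{-1}\rangle=f(s)$, Lemma~\ref{lem:nek} and \eqref{eq:pf} give the \emph{$\dbar$ form of Nekrasov's equation}:
\begin{equation}\label{eq:dbarNek}
\E_g\big[\langle h^+,e^{m_\lambda}\rangle+\langle h^-,e^{-m_\lambda}\rangle\big]=0 .
\end{equation}

The growth of these integrands is controlled deterministically. If $0\le\nu\le r$ is supported in a fixed bounded set, then for bounded $z$
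\begin{equation}\label{eq:growth}
\Big|\re\int\frac{\nu(s)\,ds}{z-s}\Big|\le r\int_0^{C}\frac{t\,dt}{t^2+y^2}\le r\log\frac{C'}{|y|}.
\end{equation}
We apply this to $\nu=(1-t)\rho+t\rho_\lambda$ for $0\le t\le 1$. Taylor's formula then gives, however close $z$ is to the axis,
\begin{equation}\label{eq:taylor}
\Big|e^{\pm m_\lambda}-e^{\pm m}\sum_{l<L}\frac{(\pm\Delta/n)^l}{l!}\Big|\le\frac C{|y|}\,\frac{|\Delta|^L}{n^L}.
\end{equation}

\subsection{Identities at equilibrium}

\begin{lemma}\label{lem:id}
The functions $(b-z)e^{m(z)}$ and $(z-a)e^{-m(z)}$ are bounded near compact subsets of $J$. For smooth $f$ with compact support in $J$,
\begin{align}
\langle\phi^+f,e^m\rangle+\langle\phi^-f,e^{-m}\rangle&=0,\label{eq:id1}\\
\langle\phi^+f,e^m\rangle-\langle\phi^-f,e^{-m}\rangle&=\frac2\pi\int_{\mathcal{B}}fH|\sigma|\,dx,\label{eq:id2}\\
\langle\phi^+f,e^m\Delta\rangle-\langle\phi^-f,e^{-m}\Delta\rangle&=-X\big(\Xi(2Hf)\big).\label{eq:id3}
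\end{align}
\end{lemma}

\begin{proof}
The logarithm of the modulus of each of the two functions is the Poisson integral of its boundary values. These are bounded above on $J$ by \eqref{eq:reg}, which proves the first assertion.

Move the factors $b-x$ and $x-a$ from $\phi^\pm$ into the second argument of the pairing. Since $\Delta$ belongs to the Hardy space $H^2$, all boundary values are then attained in $L^1_{\rm loc}$, and \eqref{eq:pair} reads $\langle f,F\rangle=-\pi^{-1}\int f\im F_+\,dx$. By \eqref{eq:reg}, the sum of $\phi^\pm e^{\pm m_+}$ is the real function $2S$, and their difference is $-2H\sigma_+$. This gives \eqref{eq:id1} and \eqref{eq:id2}.

With $u=2Hf$, the left-hand side of \eqref{eq:id3} is $\pi^{-1}\int u\im(\sigma_+\Delta_+)\,dx$. Here $\im\Delta_+=-\pi n(\rho_\lambda-\rho)$, and $\re\Delta_+$ is the corresponding principal value integral. Antisymmetry of the Hilbert transform turns the expression into $-X(\Xi u)$.
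\end{proof}

\section{Linearization of the $\dbar$ Equation}

The operator $\Xi$ is the one that appears when the continuous loop equations are linearized \cite{Joh,BG2,BLS}. We invert it on spaces of smooth functions.

\begin{lemma}\label{lem:inv}
Let $k\ge1$ and $f\in C^{k+1}(\overline J)$. There is a unique $u\in C^k(\overline J)$ such that $\Xi u-f$ is constant on each $J_p$. Its $C^k$ norm is at most $C\|f\|_{k+1}$.
\end{lemma}

\begin{proof}
On $\mathcal{B}$, integration by parts gives
\begin{equation}\label{eq:log}
\Xi u(s)=\frac1\pi\int_{\mathcal{B}}\log|s-x|\,\nu(x)\,dx,\qquad\nu:=(u|\sigma|)',
\end{equation}
and $\nu$ has mass zero on each band. Suppose that $\Xi u$ is locally constant. Then $D(\nu)=0$, so $u=0$ on $\mathcal{B}$. By \eqref{eq:Xi}, $\Xi u$ then vanishes on $\mathcal{B}$, hence on $J$, and $u=0$. This proves uniqueness.

Write $\Xi=\Xi_0+\mathcal{K}$, where on $J_p$ the smoothing operator $\mathcal{K}$ collects the integrals over the other bands. Then
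\[
\Xi_0u(s)=\Big(s-\frac{\alpha+\beta}2\Big)u(s)-\frac1\pi\int_\alpha^\beta\frac{u(x)-u(s)}{x-s}\,|\sigma(x)|\,dx .
\]
Define $\mathcal{R}:C^{k+1}\to C^k$ on each $J_p$ by
\[
\mathcal{R}f(x):=\frac1\pi\int_\alpha^\beta\frac{f(x)-f(s)}{x-s}\,\frac{ds}{|\sigma(s)|}.
\]
When the band is $(-1,1)$, the Chebyshev polynomials satisfy $\mathcal{R}T_j=U_{j-1}$ and $\Xi_0U_{j-1}=T_j$ for $j\ge1$. By scaling and density, $\Xi_0\mathcal{R}f-f$ is always locally constant. It therefore suffices to solve $(1+\mathcal{R}\mathcal{K})u=\mathcal{R}f$. The operator $\mathcal{R}\mathcal{K}$ is compact on $C^k$, and $1+\mathcal{R}\mathcal{K}$ is injective by the first paragraph. So it is invertible. The inverse is uniformly bounded because $\mathcal{R}\mathcal{K}$ depends continuously on the endpoints.
\end{proof}

Given $f$, we now choose $h:=\chi_0\,\Xi^{-1}f/(2H)$. By Taylor's formula, $h^\pm$ has an expansion $\sum_jn^{-j}h_j^\pm$, valid in each $C^k$ norm if $f$ and $g$ have enough derivatives. The coefficient $h_j^\pm$ is linear in $h$, and is a polynomial of degree at most $j$ in the derivatives of $g$. The first two are
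\begin{equation}\label{eq:h01}
h_0^\pm=\phi^\pm h,\qquad h_1^\pm=\phi^\pm\Big[\frac\kappa2V''h\pm\Big(\frac12g'h-\kappa h'\Big)\Big].
\end{equation}
Set
\[
\mathcal{T}_{j,l}:=\langle h_j^+,e^m\Delta^l\rangle+(-1)^l\langle h_j^-,e^{-m}\Delta^l\rangle .
\]

\begin{proposition}\label{prop:main}
For all $L\ge2$ and $r\ge0$ there is a $k$ such that, if $\|g\|_k\le A$,
\begin{equation}\label{eq:main}
\E_gX(f)=\theta\,\fm(f)+\theta\,\fc(f,g)+\sum_{2\le j+l<L}\frac{n^{1-j-l}}{l!}\,\E_g\mathcal{T}_{j,l}+R,
\end{equation}
where
\[
|R|\le Cn^{1-L}\|f\|_k\Big(1+\sup_{0<|y|\le1}|y|^r\,\E_g|\Delta(z)|^L\Big).
\]
\end{proposition}

\begin{proof}
Multiply \eqref{eq:dbarNek} by $n$ and expand $h^\pm$ to $L$ terms. In the term containing $h_j^\pm$, expand $e^{\pm m_\lambda}$ to $L-j$ terms. The remainders are bounded by \eqref{eq:growth}, \eqref{eq:taylor}, and \eqref{eq:pairbd}, with an extension of order $r+1$.

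It remains to identify the terms with $j+l\le1$. By \eqref{eq:id1}, $\mathcal{T}_{0,0}=0$. By \eqref{eq:id3} and the choice of $h$, $\mathcal{T}_{0,1}=-X(f)$. By \eqref{eq:h01}, \eqref{eq:id1}, and \eqref{eq:id2},
\[
\mathcal{T}_{1,0}=\frac1\pi\int_{\mathcal{B}}(g'h-2\kappa h')H|\sigma|\,dx=\theta\,\fc(f,g)+\theta\,\fm(f).\qedhere
\]
\end{proof}

\section{Gaussian Fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We use Johansson's device \cite{Joh} of absorbing the test function into the weight:
\begin{equation}\label{eq:tilt}
\log\E_g\,e^{Y(f)}=\int_0^1\E_{g+tf}Y(f)\,dt .
\end{equation}
Note that $\|(z-\cdot)^{-1}\|_k\le C|y|^{-k-1}$ for $|y|\le1$. We apply Proposition~\ref{prop:main} with $L=2$ three times.

First, Lemma~\ref{lem:apriori} and the trivial bound $|\Delta|\le Cn/|y|$ give $\E_g|\Delta|^2\le C|y|^{-4}n\log n$. So there is a $k_0$ such that $|\E_gY(f)|\le C\|f\|_{k_0}\log n$ whenever $\|g\|_{k_0}\le A$. By \eqref{eq:tilt}, $\E_ge^{\pm Y(f)}\le n^C$ for real $f$ with $\|f\|_{k_0}\le1$. Hence $\E_g|Y(f)|^2\le C\|f\|_{k_0}^2\log^2n$.

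Second, this bound and \eqref{eq:XY} give $\E_g|\Delta|^2\le C|y|^{-2k_0-2}\log^2n$. So for some $k_1$,
\begin{equation}\label{eq:mean}
\E_gY(f)=\fm(f)+\fc(f,g)+\mathcal{O}\big(\|f\|_{k_1}n^{-1}\log^2n\big)\qquad\text{if }\|g\|_{k_1}\le A .
\end{equation}
By \eqref{eq:tilt}, $\E_ge^{\pm Y(f)}\le C$ for real $f$ with $\|f\|_{k_1}\le1$. Consequently, for every $l$,
\begin{equation}\label{eq:mom}
\E_g|Y(f)|^l\le C_l\|f\|_{k_1}^l,\qquad\E_g|\Delta(z)|^l\le C_l|y|^{-(k_1+1)l}.
\end{equation}

Third, \eqref{eq:mom} removes the factor $\log^2n$ from \eqref{eq:mean}, once $k_1$ is replaced by a larger integer $k$. None of these integers depends on $\theta$ or on the data. Inserting the result in \eqref{eq:tilt} proves the theorem.
\end{proof}

\section{Large-$n$ Asymptotics to All Orders}

\subsection{Asymptotics of the cumulants}
We will differentiate asymptotic formulae by means of the interpolation inequality
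\begin{equation}\label{eq:interp}
|e^{(l)}(0)|\le C_L\Big(\sup|e|+\big(\sup|e|\big)^{1-l/L}\big(\sup|e^{(L)}|\big)^{l/L}\Big),\qquad l<L,
\end{equation}
which holds for any function $e\in C^L[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We prove the following statement by induction on $q$.

\smallskip
\noindent$(\mathrm{E}_q)$ \emph{There are forms $W_{1,j}(f;g)$, $0\le j\le q$, that are linear in $f$, polynomial of degree at most $j+1$ in $g$, and continuous in some $C^k$ norm, with the following property. For each $\epsilon>0$ there is a $k$ such that}
\[
\Big|\E_gY(f)-\sum_{j\le q}n^{-j}W_{1,j}(f;g)\Big|\le C\|f\|_k\,n^{-q-1+\epsilon}\qquad\text{if }\|g\|_k\le A .
\]

\noindent The statement $(\mathrm{E}_0)$ is \eqref{eq:mean}. Assume $(\mathrm{E}_q)$.

\emph{Step 1: cumulants.} Let $f_1$ and $f_2$ be real, with $C^k$ norms at most $1$. Let $e(t)$ be the error in $(\mathrm{E}_q)$ for the pair $(f_1,g+tf_2)$. The $(l-1)$st derivative of $\E_{g+tf_2}Y(f_1)$ is the cumulant of $Y(f_1)$ with $l-1$ copies of $Y(f_2)$. By \eqref{eq:mom}, every derivative of $e$ is therefore bounded independently of $n$. Taking $L$ large in \eqref{eq:interp}, we find that $(\mathrm{E}_q)$ may be differentiated $l-1$ times, with $\epsilon$ replaced by $2\epsilon$.

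By polarization, every cumulant of order $l$ has an expansion with error $\mathcal{O}(n^{-q-1+2\epsilon})$. Its coefficient $W_{l,j}$ is an $(l-1)$st derivative of $W_{1,j}$ in $g$. This has degree at most $j+2-l$ in $g$, and vanishes if $j<l-2$.

\emph{Step 2: moments.} Moments are polynomials in cumulants, and $X$ is related to $Y$ by \eqref{eq:XY}. Applying Step 1 to the real and imaginary parts of $(z-\cdot)^{-1}$ gives
\[
\E_g\Delta(z)^l=\sum_{i\le q}n^{-i}G_{l,i}(z;g)+\mathcal{O}\big(n^{-q-1+2\epsilon}|y|^{-r}\big)
\]
for some $r$. The coefficient $G_{l,i}$ is a continuous multilinear form evaluated on $(z-\cdot)^{-1}$. It is therefore analytic off $\R$, and grows at most like a power of $1/|y|$. Its degree in $g$ is at most $i+l$.

\emph{Step 3: one more order.} Apply \eqref{eq:main} with $L=q+3$. By \eqref{eq:mom}, $R=\mathcal{O}(n^{-q-2})$. In each $\E_g\mathcal{T}_{j,l}$ we insert the expansion of Step 2, using \eqref{eq:pairbd} with an extension of high enough order to absorb the powers of $1/|y|$. Every such term has a prefactor of at most $n^{-1}$. Hence $\E_gX(f)$ has an expansion with error $\mathcal{O}(n^{-q-2+2\epsilon})$.

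The term built from $h_j^\pm$ and $G_{l,i}$ has order $n^{-(i+j+l-1)}$, and degree at most $i+j+l$ in $g$, as required. Finally,
\[
\theta Y(f)=X(f)-\theta Y(\bar f-f)-n\int(\bar f-f)\rho\,dx .
\]
Since $\bar f-f=\mathcal{O}(n^{-2})$, the statement $(\mathrm{E}_q)$ is enough to expand the second term on the right. This proves $(\mathrm{E}_{q+1})$.

The theorem now follows from Step 1. The $\epsilon$ is removed by expanding one order further.
\end{proof}

\subsection{Asymptotics in voids and saturated regions}\label{sec:frozen}

\begin{lemma}\label{lem:frozen}
Let $g$ be bounded in $C^\infty$. For all $d>0$ and $q$, with probability $1-\mathcal{O}(n^{-q})$ we have $\rho_\lambda=\rho$ almost everywhere at distance more than $d$ from $\mathcal{B}$.
\end{lemma}

\begin{proof}
The assertion is trivial for $q=0$. Assume that it holds for some $q$ and all $d$. Let $f\ge0$ be smooth, with compact support in one component of $J\setminus\overline{\mathcal{B}}$. Then $\Xi^{-1}f=f/\sigma$, and $\fm(f)=\fc(f,g)=0$.

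If $\rho_\lambda=\rho$ near the support of $f$, then $\Delta$, $(b-z)e^m$, and $(z-a)e^{-m}$ have no jump there, so every $\mathcal{T}_{j,l}$ vanishes. By \eqref{eq:pairbd} and \eqref{eq:mom}, all moments of $\mathcal{T}_{j,l}$ are bounded. H\"older's inequality therefore gives $\E_g|\mathcal{T}_{j,l}|=\mathcal{O}(n^{-q+1/2})$, and \eqref{eq:main} with $L$ large gives $\E_gX(f)=\mathcal{O}(n^{-q-1/2})$.

The variable $X(f)$ has a fixed sign. Moreover $|X(f)|\ge\min(\theta,1)$ if the set where $f=1$ contains a particle in a void or a hole in a saturated region. Markov's inequality proves the assertion for $q+\frac12$.
\end{proof}

\begin{remark}
Consider another ensemble of the form \eqref{eq:P}, whose weight agrees with $w$ near $\overline{\mathcal{B}}$ and which satisfies the conclusion of Lemma~\ref{lem:frozen}. Conditioned on the event in that lemma, with $d$ small, the two ensembles coincide. So Theorem~\ref{thm:exp} applies to the new ensemble as well, whatever its weight does at the walls.
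\end{remark}

\section{Asymptotics for the Partition Function}\label{sec:Z}

In this section $K=1$. As in \cite{BG1,BoGG}, we interpolate to a solvable model. Since analyticity need not be preserved, we can do so by cutting and pasting the function $S$.

Call a real $S\in C^\infty(\overline J)$ \emph{admissible} if $S^2-P$ has exactly two zeros, both simple. This is an open condition. The zeros $\alpha<\beta$ lie in $I$, and $H:=\sqrt{(S^2-P)/\sigma^2}$ is smooth and positive. We define $\rho$ by \eqref{eq:rho} and the sentence following it, and call $\int\rho$ the \emph{mass} of $S$. Paths will be piecewise $C^1$ with values in $C^\infty(\overline J)$, and a dot denotes $\partial/\partial t$.

\begin{lemma}\label{lem:path}
\begin{itemize}
\item[1.] Let $S_t$ be a path of admissible functions, and suppose that \eqref{eq:reg} holds at $t=0$ with a smooth field. Then it holds for all $t$, with smooth fields $V_t$, and
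\begin{equation}\label{eq:dot}
\dot V'=2\mathcal{R}\Big(\frac{\dot S}H\Big),\qquad\dot\rho=-\frac{\dot S}{\pi H|\sigma|}\,\mathbf{1}_{\mathcal{B}} .
\end{equation}
\item[2.] The constant $S\equiv\frac12(b-a)-\mu$, for $0<\mu<b-a$, is admissible, has mass $\mu$, and corresponds to $V=0$.
\item[3.] Any two admissible functions of equal mass are joined by an admissible path of constant mass.
\end{itemize}
In particular, every admissible $S$ arises from a smooth field.
\end{lemma}

\begin{proof}
1. Let $\ell_t:=\log(S_t-H_t\sigma_{t,+})$, with $\im\ell_t=-\pi\rho_t$ on $(a,b)$. Apply Sard's theorem to $\alpha_t$ and $\beta_t$. For almost every $x$, the function $t\mapsto\sigma_t(x)$ has finitely many zeros and an integrable reciprocal. At all other times the relation $H^2\sigma^2=S^2-P$ gives
\[
\dot\ell=-\frac{\dot S}{H\sigma_+}.
\]
The imaginary part of this identity is the formula for $\dot\rho$.

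The functions $\dot\rho$ are bounded in $L^{3/2}$, a space on which the Cauchy transform is bounded. Using $\pi^{-1}\int_\alpha^\beta|\sigma(s)|^{-1}(z-s)^{-1}ds=1/\sigma(z)$, we get
\[
\dot m_+=\mathcal{R}\Big(\frac{\dot S}H\Big)-\frac{\dot S}{H\sigma_+}.
\]
So $m_+-\ell-V'/2$ is independent of $t$ if $V_t$ is defined by \eqref{eq:dot}. This is \eqref{eq:reg} with the upper sign. The lower sign follows because $\phi^+\phi^-=P=S^2-H^2\sigma^2$.

2. For $S\equiv0$ we have $\rho\equiv\frac12$ and $e^m=\sqrt{(z-a)/(z-b)}$, so \eqref{eq:reg} holds with $V=0$. Along a path of constants, $H=1$. Then \eqref{eq:dot} gives $\dot V'=0$ and $\int\dot\rho=-\dot S$.

3. We first deform an admissible $S$ into one that vanishes near $a$ and $b$. By symmetry it is enough to treat the left end, with $S(a)\ge0$. Write $c:=S/\sqrt P$. Let $d>0$ be small, and let $0\le\chi\le1$ be smooth, equal to $1$ to the left of $a+d$ and to $0$ to the right of $a+2d$.

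If $S(a)=0$, we use the path $(1-t\chi)S$. If $S(a)>0$, then $c>1$ on $(a,\alpha)$, while $c(\alpha)=1$ and $c'<0$ on $[\alpha,\alpha+d]$. Choose smooth functions $S_1$ and $S_2$ that are positive at $a$, and whose ratios $c_1$ and $c_2$ to $\sqrt P$ have negative derivative on $(a,\alpha+d]$. We require that $S_1=S$ to the right of $\alpha$, that $S_2=S$ to the right of $\alpha+d$, and that $c_2(a+d)=1$. Join
\[
S,\quad S_1,\quad S_2,\quad(1-\chi)S_2
\]
by straight segments. On the first segment the band does not change. On the second, $c$ is strictly decreasing on $(a,\alpha+d]$. On the third, $c=(1-t)c_2$ on $(a,a+d]$, and $0\le c<1$ on $(a+d,\alpha+d]$. In each case $S^2-P$ has exactly one zero in $[a,\alpha+d]$, and it is simple.

Along this path $\rho$ is unchanged to the right of $\alpha+d$, and lies between $0$ and the original value $\rho(\alpha+d)$ on $[a+2d,\alpha+d]$. So the mass changes by an amount that tends to zero with $d$. We cancel the change by adding a small multiple of a fixed bump function supported in the middle of the band; by \eqref{eq:dot} the mass is strictly monotone in that multiple.

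After both ends have been treated, $\rho$ is smooth, takes values in $(0,1)$, and equals $\frac12$ near $a$ and $b$. Such densities of a given mass form a convex set, and each corresponds to the admissible function $\sqrt P\cos(\pi\rho)$, extended by zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Join the constant of Lemma~\ref{lem:path} to $S$ by a path of constant mass. By \eqref{eq:reg}, $S_t$ determines $V_t'$, so we can choose the additive constants to make $V_0=0$ and $V_1=V$. The data along the path form a compact set on which Conditions 0--2 hold. We have
\[
\frac d{dt}\log Z_{V_t}=-\frac{n^2}\theta\int\dot V_t\,\rho_t\,dx-n\,\E\,Y(\dot V_t).
\]
Integrating the expansion of Theorem~\ref{thm:exp} in $t$ proves the existence of the $F_j$.

For uniformity, note that a path ending at $S$ can be moved, by a term linear in $t$, to join the corresponding constant to any nearby admissible function. Its mass is then restored by adding a small constant depending on $t$, using \eqref{eq:dot}. So a compact set of data is covered by finitely many such families of paths.

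Since $\Phi$ is constant on the band and $\int\dot\rho=0$, we have $\frac d{dt}\mathcal{E}_{V_t}[\rho_t]=\int\dot V\rho$. This gives $F_0$.

On the band, $\dot V'=2\re\dot m_+$, so $\dot V-2\int\log|x-s|\,\dot\rho(s)\,ds$ is constant there. By \eqref{eq:log} and the positivity of $D$, the function $u=\Xi^{-1}\dot V$ satisfies $(u|\sigma|)'=2\pi\dot\rho$. Two integrations by parts in \eqref{eq:mc}, followed by \eqref{eq:rho}, give
\[
\fm(\dot V)=\frac{1-\theta}\theta\int_\alpha^\beta\dot\rho\,\log\big(H|\sigma|\big)\,dx=\frac{1-\theta}\theta\,\frac d{dt}\mathcal{H}[\rho_t].
\]
As $F_1=-\int_0^1\fm(\dot V_t)\,dt$, the proof is complete.
\end{proof}

\begin{remark}
Let $|\lambda|:=\sum_i\lambda_i$. Expanding \eqref{eq:pf} at $z=\infty$ gives
\[
n\sum_i c_i^+(b-x_i^+)=\theta(NM-|\lambda|),\qquad n\sum_i c_i^-(x_i^--a)=\theta|\lambda| .
\]
For $V=-x\log s$ and $g=0$, Lemma~\ref{lem:nek} with $h=\chi_0$ then gives $\E|\lambda|=NMs/(1+s)$. Integrating in $s$ from $0$ to $1$ recovers the known fact that $Z_0$ is $2^{NM}$ times the unnormalized weight of the configuration $\lambda=0$.
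\end{remark}

\section{Application to the Schwinger-Dyson Equations}

In this section $\theta=1$, so that the particles lie on a fixed lattice $\Lambda\subset I$. A particle may now be displaced by any integer number $\tau$ of steps, and each $\tau$ yields an exact identity. The Schwinger-Dyson equation is the derivative of these identities at $\tau=0$. We reach it by means of Carlson's theorem \cite[Section 9.2]{Boas}: an entire function of exponential type, which is $\mathcal{O}(e^{c|\tau|})$ on the imaginary axis for some $c<\pi$ and vanishes at the positive integers, is identically zero.

\subsection{Analysis of the particles}
For real $\tau$ and large $n$, define
\[
T_\tau:=\sum_i\chi\Big(x_i+\frac\tau{2n}\Big)\sqrt{\frac{w(x_i+\tau/n)}{w(x_i)}}\;\prod_{j\ne i}\frac{x_i-x_j+\tau/n}{x_i-x_j}.
\]
Then $\partial_\tau T_\tau=\mathcal{L}(\chi)/(2n)$ at $\tau=0$.

\emph{Step 1: integer $\tau$.} Let $\psi(\mathbf{x}):=\prod_{i<j}(x_j-x_i)\prod_i\sqrt{w(x_i)}$, and let $\mathbf{e}_i$ be the $i$th coordinate vector. For integer $\tau$, the expectation $\E_gT_\tau$ is a constant multiple of
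\[
\sum_{\mathbf{x}}\sum_i\chi\Big(x_i+\frac\tau{2n}\Big)\,\psi(\mathbf{x})\,\psi\Big(\mathbf{x}+\frac\tau n\mathbf{e}_i\Big).
\]
Here $\mathbf{x}$ runs over all points of $\Lambda^N$ with $N_p$ coordinates in each $I_p$. The substitution $x_i\mapsto x_i-\tau/n$ shows that
\begin{equation}\label{eq:int}
\E_gT_\tau=\E_gT_{-\tau},\qquad\tau\in\mathbb{Z}.
\end{equation}

\emph{Step 2: expansion for real $\tau$.} Taking residues, we have $T_\tau=(n/\tau)\langle\chi_\tau,G_\tau\rangle$, where
\[
\chi_\tau(x):=\chi(x)\sqrt{\frac{w(x+\tau/(2n))}{w(x-\tau/(2n))}},\qquad
G_\tau(z):=\prod_j\frac{z-x_j+\tau/(2n)}{z-x_j-\tau/(2n)}.
\]
By Stirling's formula, $\chi_\tau$ is $\chi e^{-\tau U'/2}$ times an asymptotic series in $1/n$ whose coefficients are smooth in $x$ and polynomial in $\tau$. Next, $G_\tau=e^{\tau m+\Delta_\tau/n}$, where
\[
\Delta_\tau(z):=Y(f_{\tau,z})+n\Big(\int f_{\tau,z}\,\rho\,ds-\tau m(z)\Big),\qquad
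f_{\tau,z}(s):=\int_{-\tau/2}^{\tau/2}\frac{dt}{z-s-t/n}.
\]
The function $f_{\tau,z}$ is $\tau/(z-s)$ plus a series in $n^{-2}$ with coefficients polynomial in $\tau$. Up to sign, $\log G_\tau$ is the Cauchy transform of a density with values between $0$ and $\lceil|\tau|\rceil$. By \eqref{eq:growth}, the analogue of \eqref{eq:taylor} therefore holds with $|y|^{-\lceil|\tau|\rceil}$ in place of $|y|^{-1}$.

Theorem~\ref{thm:exp} and \eqref{eq:pairbd} now give, uniformly for bounded real $\tau$,
\begin{equation}\label{eq:A}
\E_g\langle\chi_\tau,G_\tau\rangle=\sum_{j\le q}n^{-j}\mathcal{A}_j(\tau)+\mathcal{O}(n^{-q-1}).
\end{equation}
Each $\mathcal{A}_j(\tau)$ is a finite sum of terms of the form
\begin{equation}\label{eq:term}
\tau^r\big\langle\varphi\,e^{-\tau U'/2},\,e^{\tau m}F\big\rangle .
\end{equation}
Here $\varphi$ is smooth and supported in $\operatorname{supp}(\chi)$, and $F$ is analytic off $\R$ and grows at most like a power of $1/|y|$. Both are determined by the data, $g$, and $\chi$, and neither depends on $\tau$.

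\emph{Step 3: complex $\tau$.} The function $\rho$ is continuous and less than $1$ on the support of $\chi$, and $|\im m|/\pi$ is its Poisson integral. We can therefore choose $\delta$ in Lemma~\ref{lem:ext} so that $|\im m|\le c<\pi$ on $\operatorname{supp}(\chi)\times[-\delta,\delta]$. By Lemma~\ref{lem:id}, $\re m$ is bounded on this set. Since $U'$ is real, the area integral in \eqref{eq:pair} shows that \eqref{eq:term} is an entire function of $\tau$, and that
\[
|\mathcal{A}_j(\tau)|\le C(1+|\tau|)^C\,e^{C|\re\tau|+c|\im\tau|}.
\]
Fix the data, $g$, and a positive integer $\tau$, and let $n$ tend to infinity through multiples of an allowed value. By \eqref{eq:int} and \eqref{eq:A}, $\mathcal{A}_j(\tau)+\mathcal{A}_j(-\tau)=0$ for every $j$. By Carlson's theorem this holds for all complex $\tau$.

\emph{Step 4: $\tau\to0$.} It follows from \eqref{eq:A} that $\E_g(T_\tau-T_{-\tau})=\mathcal{O}(n^{-q}/\tau)$ for $0<\tau\le1$. We have $\sum_{j\ne i}(n|x_i-x_j|)^{-1}\le C\log n$, so $|\partial_\tau^3T_\tau|\le Cn^2$ for $|\tau|\le1/n$. Hence, for $0<\tau\le 1/n$,
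\[
|\E_g\mathcal{L}(\chi)|\le C\big(n^{1-q}\tau^{-2}+n^3\tau^2\big).
\]
Take $\tau=n^{-q/4}$. As $q\ge4$ is arbitrary, this proves \eqref{eq:SD} for $\Psi=1$.

Applying this case with $g+tf$ in place of $g$, and using Theorem~\ref{thm:clt}, we obtain
\[
\E_g\Big[e^{tY(f)}\Big(\mathcal{L}(\chi)+t\sum_i\chi(x_i)f'(x_i)\Big)\Big]=\mathcal{O}(n^{-q}),\qquad|t|\le1,
\]
for every $q$. All $t$-derivatives of the left-hand side are $\mathcal{O}(n^2)$. By \eqref{eq:interp} we may differentiate at $t=0$, which gives \eqref{eq:SD} for $\Psi=Y(f)^l$. Polarization completes the proof of part 1 of Theorem~\ref{thm:SD}.

\subsection{Analysis of the holes}
By particle-hole duality \cite{BKMM}, the holes form an ensemble \eqref{eq:P} with the weight $w(x)^{-1}\prod_{s\in\Lambda\setminus\{x\}}(x-s)^{-2}$. On $I_p$ this is a constant multiple of
\begin{equation}\label{eq:dual}
w^*(x):=\frac{e^{nV(x)-g(x)}}{\Gamma\big(n(x-a)+\frac12\big)\,\Gamma\big(n(b-x)+\frac12\big)}\prod_{s\in\Lambda\setminus I_p}(x-s)^{-2}.
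\end{equation}
By the midpoint rule, $w^*$ has the form \eqref{eq:w}, with
\[
V^*=-V+2\int_{I\setminus I_p}\log|x-s|\,ds,\qquad g^*=-g+\mathcal{O}(1/n)\quad\text{in }C^\infty .
\]
Put $\rho^*:=1-\rho$. Its Cauchy transform is $m^*(z)=\log\frac{z-a}{z-b}+\int_{I\setminus I_p}\frac{ds}{z-s}-m(z)$. Substitution shows that \eqref{eq:reg} holds for $V^*$ and $\rho^*$, with $S^*=-S$ and $H^*=H$. Part 2 of Theorem~\ref{thm:SD} is therefore part 1 for the dual ensemble.

\subsection{The resulting recursion}
Suppose that no band touches a wall. On the interior of $I$, where $\rho<1$, the function
\[
\Omega:=\frac{U'/2-m_+}{\sigma_+}
\]
is smooth and positive. Indeed, by \eqref{eq:reg} it equals $\pi\rho/|\sigma|$ on the bands, and $\sigma^{-1}\operatorname{artanh}(H\sigma/S)$ in and near the voids. For $\chi$ as in part 1, centering the sums in $\mathcal{L}(\chi)$ gives
\[
\mathcal{L}(\chi)=-2n\,Y\big(\Xi(\Omega\chi)\big)+(Y\otimes Y)\Big(\frac{\chi(s)-\chi(t)}{s-t}\Big)+\sum_i\chi(x_i)(\log w+nU)'(x_i).
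\]
The term of order $n^2$ is absent because $\chi\rho\,\Phi'=0$. The quadratic term is a rapidly convergent sum of products of linear statistics, as one sees by cutting off its kernel and expanding in a Fourier series. The same formula holds for the holes, with the same operator $\Xi$. Their linear statistics are $-Y(f)$ plus the error of a midpoint Riemann sum.

Given $f$, use a partition of unity to write $\Xi^{-1}f=u_0+u_1+u_2$. Here $u_0$ vanishes near $\overline{\mathcal{B}}$, while $u_1$ and $u_2$ are supported in the interior of $I$, in $\{\rho<1\}$ and $\{\rho>0\}$ respectively. By Lemma~\ref{lem:frozen}, $Y(\Xi u_0)=Y(\sigma u_0)$ equals an explicit constant with probability $1-\mathcal{O}(n^{-q})$. Apply part 1 with $\chi=u_1/\Omega$, and part 2 in the same way to $u_2$.

This expresses $\E_g[Y(f)\Psi]$, up to $\mathcal{O}(n^{-q})$, through moments of lower degree and other moments multiplied by $1/n$. Induction on the order in $1/n$, and then on the degree, determines every coefficient. This proves part 3 and completes the proof of Theorem~\ref{thm:SD}.

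If there are no saturated regions we may take $u_2=0$. The recursion is then exactly that of the Hermitian matrix model with weight $w$, which is solved by the topological recursion \cite{Ey1,EO}.

\section*{Appendix: Regular External Fields}

We show that Condition~\ref{cond:reg} follows from the customary description of a noncritical equilibrium measure.

\begin{lemma}
Let $V$ be smooth. Suppose that each $I_p$ contains one band $(\alpha_p,\beta_p)$, with $a_p<\alpha_p$ and $\beta_p<b_p$, and that each of the two remaining pieces of $I_p$ is a void or a saturated region. Suppose also that, for some $c>0$,
\begin{itemize}
\item $\Phi'=0$ and $\min(\rho,1-\rho)\ge c|\sigma|$ on the bands;
\item $\Phi'/\sigma\ge c$ on the voids, and $\Phi'/\sigma\le-c$ on the saturated regions.
\end{itemize}
Then Condition~\ref{cond:reg} holds, if $J$ is small enough.
\end{lemma}

\begin{proof}
Define $S$ and $H$ by \eqref{eq:reg}. They are real, and we must show that they are smooth and that $H>0$.

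Near a wall, either $m$ is analytic or it is an analytic function plus $\log(z-a)$ or $-\log(z-b)$. In both cases $\phi^\pm e^{\pm m}$ are smooth there. Exactly one of them vanishes at the wall, and checking the sign of the other gives $H>0$.

In the interior of $I$, let $\widetilde{U'}$ be a smooth extension of $U'$ whose $\dbar$ derivative vanishes to infinite order on $\R$. Away from the saturated regions, consider
\[
\Omega(z):=\frac{\widetilde{U'}(z)/2-m(z)}{\sigma(z)}.
\]
Its boundary values from the two sides are attained in $L^1_{\rm loc}$, and they agree because $m_++m_-=U'$ on the bands. So $\dbar\Omega=\dbar\widetilde{U'}/(2\sigma)$ in the sense of distributions. The right-hand side is smooth, and hence so is $\Omega$. Away from the voids the same argument applies with $m+i\pi\operatorname{sgn}(y)$ in place of $m$. In the two cases,
\[
S=\pm\sqrt P\,\cosh(\Omega\sigma),\qquad H=\pm\sqrt P\,\frac{\sinh(\Omega\sigma)}\sigma .
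\]
These are even in $\sigma$, and therefore smooth.

Finally, $H=\sqrt P\sin(\pi\rho)/|\sigma|$ on the bands. On the voids and saturated regions, $H=\pm\sqrt P\sinh(\Phi'/2)/\sigma$ respectively. The hypotheses bound these expressions below by a positive constant on compact subsets of the interior of $I$.
\end{proof}

\end{document}
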